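\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{Matrix integral inequalities for the discrete KP hierarchy\\ at every $\beta\ge 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The eigenvalue integrals of random matrix theory solve the Hirota--Miwa equation when $\beta=2$, and its Pfaffianized version when $\beta=1$ or $4$. We show that the identity at $\beta=2$ is the equality case of an inequality valid for every real $\beta\ge2$ and every weight. For $\beta>2$ and $N\ge2$ eigenvalues, the Hirota--Miwa bilinear form of the integral is strictly positive at every lattice point. The same holds for a large class of other pair interactions. The proof combines the Temperley--Lieb expansion of a product of minors with the FKG inequality. We also obtain inequality versions of the KP equation, of the discrete Toda equation, and of the Painlev\'e IV equation for the largest eigenvalue of the Gaussian ensemble. The threshold $\beta=2$ is sharp for each $N\ge2$.
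\end{abstract}

\section{Introduction}

The partition function of $N$ eigenvalues at inverse temperature $\beta$, with weight $w$, is the integral
\begin{equation}\label{beta}
\frac1{N!}\idotsint\prod_{1\le i<j\le N}|x_i-x_j|^{\beta}\prod_{i=1}^N w(x_i)\,dx_i .
\end{equation}
It makes sense for all $\beta>0$. The values $\beta=1,2,4$ come from the three classical invariant ensembles \cite{Mehta}.

At these three values, deforming the weight turns \eqref{beta} into a $\tau$-function. Continuous deformations lead to the Toda and KP hierarchies for $\beta=2$, and to the Pfaff lattice and the coupled KP hierarchy for $\beta=1,4$ \cite{GMMMO,HO,Kakei,AvM}. Lafortune and Li \cite{LL} treated fully discrete deformations. They proved that the $\beta=2$ integral solves the discrete KP hierarchy, whose first member is the Hirota--Miwa equation \cite{Hirota,Miwa,OHTI}, and that the $\beta=1,4$ integrals solve the Pfaffianized system of \cite{GNT}. Closely related formulas for averages of characteristic polynomials appear in \cite{BS}. All these results rest on determinants or Pfaffians. For even $\beta$ the integral is a hyperdeterminant \cite{LT}, and Sinclair \cite{Sin1,Sin2} has recently derived bilinear identities of another form from hyperpfaffians at $\beta=L^2$. These approaches reach only isolated values of $\beta$. To our knowledge, the behaviour of the Hirota--Miwa equation itself on \eqref{beta}, for general weight and non-classical $\beta$, has not been determined.

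In this article we show that for all real $\beta\ge2$ the equation survives as an inequality. In place of a determinant formula for the integral we use two published results.

The first is the Temperley--Lieb expansion of Rhoades and Skandera \cite{RS}, in the form given by Lam \cite[Theorems 2.1 and 3.1]{Lam}. Consider a real $k\times2k$ matrix whose maximal minors $\Delta_I$ are nonnegative. There are numbers $F_\pi\ge0$, indexed by the noncrossing perfect matchings $\pi$ of $\{1,\dots,2k\}$, such that for every $k$-element set $I$
\begin{equation}\label{TL}
\Delta_I\Delta_{I^c}=\sum_{\pi:\ \text{every arc joins $I$ to $I^c$}}F_\pi .
\end{equation}
The second is the FKG inequality \cite{FKG}. If a positive weight $\mu$ on a finite distributive lattice satisfies
\begin{equation}\label{FKG}
\mu(h\vee\tilde h)\,\mu(h\wedge\tilde h)\ge\mu(h)\,\mu(\tilde h),
\end{equation}
then any two increasing functions have nonnegative covariance under the normalized $\mu$.

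The expansion \eqref{TL} is a standard source of polynomial inequalities between minors \cite{Ska,SV} and of correlation inequalities for Schur functions \cite{CCPS}. The FKG inequality is known to apply to integer height functions \cite{BHM} and to the ordered eigenvalues of a single $\beta$-ensemble \cite{BKM}. Here we apply it to the height function that records how two independent copies of the ensemble interlace, after conditioning on two matchings from \eqref{TL}. This step is what allows non-integer exponents.

We now describe our integrals. Let $X$ be an interval and let $w\ge0$ be a measurable function on $X$ that is positive on a set of positive measure. Let $G(x,y)>0$ be a symmetric measurable function, defined for $x\ne y$, such that
\begin{equation}\label{Gcond}
G(x_1,x_3)G(x_2,x_4)\ge\max\{G(x_1,x_2)G(x_3,x_4),\ G(x_1,x_4)G(x_2,x_3)\}
\quad\text{for }x_1<x_2<x_3<x_4 .
\end{equation}
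The main case is $G=1$. Any positive, nondecreasing, log-concave function of $|x-y|$ also satisfies \eqref{Gcond}; an example is the Riesz factor $\exp(-|x-y|^{-\gamma})$ with $\gamma>0$. For a positive function $f$, put
\begin{equation}\label{Z}
Z_N[f]=\frac1{N!}\int_{X^N}\prod_{i<j}|x_i-x_j|^\beta G(x_i,x_j)\prod_{i=1}^Nf(x_i)w(x_i)\,dx_i,\qquad Z_0=1 .
\end{equation}
All integrals that occur in a statement are assumed finite. We call a real number $a$ \emph{admissible} if $u_a(x)=1-ax$ is positive on $X$. Given admissible lattice parameters $0<a_1<a_2<a_3$, define
\begin{equation}\label{tau}
\tau(n_1,n_2,n_3)=Z_N\Bigl[\,\prod_{k=1}^3u_{a_k}^{-cn_k/a_k}\Bigr].
\end{equation}
The integrals of \cite{LL} have $G=1$, $X=(-\infty,1/a_3)$ and $(\beta,c)=(1,1)$, $(2,1)$ or $(4,2)$. We write $\tau_j$ for $\tau$ with $n_j$ replaced by $n_j+a_j$, and $\tau_{jk}$ when both $n_j$ and $n_k$ are shifted.

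\begin{thm}\label{main}
Let $\beta\ge2$, $1\le c\le\beta-1$ and $N\ge2$. At every lattice point,
\begin{equation}\label{ineq}
[a_2(a_3-a_1)]^c\,\tau_2\tau_{13}\ \ge\ [a_1(a_3-a_2)]^c\,\tau_1\tau_{23}+[a_3(a_2-a_1)]^c\,\tau_3\tau_{12}.
\end{equation}
Equality holds if $\beta=2$ and $G=1$. The inequality is strict if $\beta>2$, or if \eqref{Gcond} is always strict.
\end{thm}

With $c=1$, equality in \eqref{ineq} is the Hirota--Miwa equation, so the $\beta=2$ solution of that equation in \cite{LL} is the endpoint of Theorem \ref{main}. For $\beta>2$ no choice of weight satisfies the equation, even at a single lattice point, and the error always has the same sign.

Section \ref{s2} proves an inequality for products of minors, deduces Theorem \ref{main}, and passes to the hierarchy and its continuum limit. Section \ref{s3} treats relations between different values of $N$, compares with the Pfaffianized equation, and shows that the threshold $\beta=2$ is sharp. Section \ref{s4} concludes.

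\section{Matrix integral inequalities for the discrete KP hierarchy}\label{s2}

\subsection{The Hirota--Miwa equation and an inequality for products of minors}

The Hirota--Miwa equation reads
\begin{equation}\label{HM}
a_1(a_2-a_3)\tau_1\tau_{23}+a_2(a_3-a_1)\tau_2\tau_{13}+a_3(a_1-a_2)\tau_3\tau_{12}=0 .
\end{equation}
For determinant solutions it reduces to a three-term Pl\"ucker relation \cite{OHTI,LL}. We first prove the finite inequality that will take the place of this relation.

Let $\ell$ be even. A vector $\sigma\in\{\pm1\}^\ell$ is \emph{balanced} if its entries sum to zero. For a symmetric array $K=(K_{ij})_{1\le i\ne j\le\ell}$ of positive numbers, set
\[
K(\sigma)=\prod_{i<j,\ \sigma_i=\sigma_j}K_{ij}.
\]
We call $K$ a \emph{Kalmanson array} if
\[
K_{ik}K_{jl}\ge\max\{K_{ij}K_{kl},\,K_{il}K_{jk}\}\qquad(i<j<k<l),
\]
and \emph{strict} if all these inequalities are strict. This is the multiplicative form of the condition in \cite{Kal}. Entrywise products and nonnegative powers of Kalmanson arrays are Kalmanson arrays. Positive powers of a strict array are strict, and so is a product with a strict factor.

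A \emph{Vandermonde array} is a symmetric array with $V_{ij}=p_iq_j-q_ip_j>0$ for $i<j$, where $(p_j,q_j)\in\mathbb R^2$. It is a strict Kalmanson array, because $V_{ik}V_{jl}=V_{ij}V_{kl}+V_{il}V_{jk}$. The $(\ell/2)\times\ell$ matrix with entries $p_j^{\ell/2-i}q_j^{i-1}$ has maximal minors $\prod_{i<j,\ i,j\in I}V_{ij}>0$. Hence \eqref{TL} gives, for balanced $\sigma$,
\begin{equation}\label{TLV}
V(\sigma)=\sum_{\pi\sim\sigma}F_\pi,\qquad F_\pi\ge0 .
\end{equation}
Here $\pi\sim\sigma$ means that $\sigma_i=-\sigma_j$ for every arc $\{i,j\}$ of the noncrossing perfect matching $\pi$.

The \emph{heights} of a balanced vector are $h_j=h_0+\sigma_1+\dots+\sigma_j$, where $h_0$ is an arbitrary integer. Since $h_\ell=h_0$, we read their indices modulo $\ell$.

\begin{lem}\label{heights}
\textup{(a)} We have $\pi\sim\sigma$ if and only if $h_{i-1}=h_j$ and $h_i=h_{j-1}$ for every arc $i<j$ of $\pi$.

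\textup{(b)} If $K$ is a Kalmanson array, there are $K_0>0$ and $J_{st}\ge0$ such that, for all balanced $\sigma$,
\[
K(\sigma)=K_0\exp\Bigl(-\sum_{1\le s<t\le\ell}J_{st}(h_s-h_t)^2\Bigr).
\]
If $K$ is strict, then $J_{st}>0$ whenever $s$ and $t$ are not neighbours modulo $\ell$.
\end{lem}

\begin{proof}
(a) The two equalities give $\sigma_i=-\sigma_j$. Conversely, let $\pi\sim\sigma$. The indices strictly between $i$ and $j$ are matched among themselves, so their signs sum to zero. Thus $h_i=h_{j-1}$, and then $h_{i-1}=h_j$.

(b) This is the summation by parts behind the circular decomposition of Kalmanson metrics \cite{CFT}. Put $L_{ij}=\log K_{ij}$ and $L_{ii}=0$. Up to an additive constant,
\[
\log K(\sigma)=\tfrac14\sum_{i,j}L_{ij}\sigma_i\sigma_j=\tfrac14\sum_{s,t}\Lambda_{st}h_sh_t,\qquad
\Lambda_{st}=L_{st}+L_{s+1,t+1}-L_{s+1,t}-L_{s,t+1}.
\]
The matrix $\Lambda$ is symmetric with zero row sums, so the last expression equals $-\frac14\sum_{s<t}\Lambda_{st}(h_s-h_t)^2$. For neighbours $(h_s-h_t)^2=1$, and we absorb these terms into $K_0$. Otherwise $s,s+1,t,t+1$ are four distinct indices in cyclic order. The Kalmanson condition then gives $J_{st}=\Lambda_{st}/4\ge0$, with strict inequality if $K$ is strict.
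\end{proof}

Now fix $N\ge1$ and let $(r,r')$ be $(4,0)$ or $(2,2)$. The first choice will give the Hirota--Miwa inequality and the second the Toda inequality. Let $\Omega$ be the set of pairs of balanced vectors
\[
\sigma\in\{\pm1\}^{2N+r},\qquad\sigma'\in\{\pm1\}^{2N+r'},\qquad \sigma_i=\sigma'_i\ \text{ for }i\le2N .
\]
We take their heights $h,h'$ with $h_0=h'_0$, so that $h_j=h'_j$ for $j\le2N$. Define
\[
(H_0,H_1,H_2,H_3)=
\begin{cases}(h_{2N},h_{2N+1},h_{2N+2},h_{2N+3})&\text{if }r=4,\\
(h_{2N},h_{2N+1},h_{2N+2},h'_{2N+1})&\text{if }r=2,\end{cases}
\qquad H_4=H_0 .
\]
Because both vectors are balanced, $H_k-H_{k-1}=\pm1$ for $k=1,\dots,4$. At least one of the equalities $H_0=H_2$ and $H_1=H_3$ therefore holds, and $\Omega$ is the disjoint union of
\[
\Omega_A=\{H_0\ne H_2\},\qquad\Omega_B=\{H_0=H_2,\ H_1=H_3\},\qquad\Omega_C=\{H_1\ne H_3\}.
\]
For a function $W$ on $\Omega$ and a subset $S$, we write $W(S)$ for the sum of $W$ over $S$.

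\begin{prop}\label{key}
Let $V,V'$ be Vandermonde arrays of sizes $2N+r$ and $2N+r'$, and let $K,K'$ be Kalmanson arrays of the same respective sizes. Put $W(\sigma,\sigma')=V(\sigma)K(\sigma)V'(\sigma')K'(\sigma')$. Then
\begin{equation}\label{keyineq}
W(\Omega_B)\ge W(\Omega_A)+W(\Omega_C).
\end{equation}
Equality holds if all entries of $K$ and $K'$ are $1$. The inequality is strict if $2N\ge r$ and one of $K,K'$ is strict.
\end{prop}

\begin{proof}
\emph{Step 1: expansion.} Let $\mu(\sigma,\sigma')=K(\sigma)K'(\sigma')$. For matchings $\pi,\pi'$, let $S=S(\pi,\pi')$ be the set of $(\sigma,\sigma')\in\Omega$ with $\pi\sim\sigma$ and $\pi'\sim\sigma'$. Write $S_A,S_B,S_C$ for its intersections with the three classes. Applying \eqref{TLV} to $V$ and $V'$ gives
\begin{equation}\label{expand}
W(\Omega_B)-W(\Omega_A)-W(\Omega_C)=\sum_{\pi,\pi'}F_\pi F'_{\pi'}\,\delta(\pi,\pi'),\qquad
\delta=\mu(S_B)-\mu(S_A)-\mu(S_C).
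\end{equation}
We shall prove that every $\delta$ is nonnegative.

\emph{Step 2: one of $S_A$, $S_C$ is empty.} Draw the arcs of $\pi$ and $\pi'$ on a common vertex set, made of the $2N$ shared indices and four further vertices $e_1,\dots,e_4$. If $r=4$, then $e_k$ is the index $2N+k$ of $\sigma$. If $r=2$, then $e_1,e_2$ are the indices $2N+1,2N+2$ of $\sigma$, and $e_3,e_4$ are the indices $2N+2,2N+1$ of $\sigma'$. Shared vertices have degree two and the $e_k$ have degree one. The graph thus consists of cycles and of two paths that pair up the $e_k$.

Give a vertex with index $i$ the value $\varepsilon=(-1)^i\sigma_i$, or $(-1)^i\sigma'_i$ as appropriate. An arc of a noncrossing perfect matching joins indices of opposite parity. Hence $S$ is in bijection with the set of all functions $\varepsilon$ with values $\pm1$ that are constant on each component of the graph. In both cases the definitions give
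\begin{equation}\label{steps}
H_k-H_{k-1}=(-1)^k\varepsilon(e_k),\qquad k=1,\dots,4 .
\end{equation}
If $e_1$ were paired with $e_3$, we could choose $\varepsilon$ so that all four increments equal $1$, which contradicts $H_4=H_0$. If $e_1$ is paired with $e_2$, then $H_0=H_2$ on $S$ and $S_A$ is empty. If $e_1$ is paired with $e_4$, then $e_2$ is paired with $e_3$, so $H_1=H_3$ on $S$ and $S_C$ is empty.

In either case $S_B$ is the part of $S$ on which the two paths carry the same value of $\varepsilon$. It contains exactly half of the elements of $S$. This proves the equality statement.

\emph{Step 3: the FKG inequality.} Suppose that $S_A$ is empty. Identify each element of $S$ with its height vector $(h,h')$, normalized by $H_0=0$. By Lemma \ref{heights}(a), $S$ is then the set of integer vectors defined by $H_0=0$, by increments $\pm1$, and by a list of equalities between coordinates. Each coordinate has a fixed parity on $S$.

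Coordinatewise maximum and minimum preserve the equalities. They also preserve the increments: consecutive coordinates of the result differ by at most $1$ and have opposite parity. So $S$ is a finite distributive lattice. For real numbers we have
\[
(x\vee\tilde x-y\vee\tilde y)^2+(x\wedge\tilde x-y\wedge\tilde y)^2\le(x-y)^2+(\tilde x-\tilde y)^2 .
\]
Together with Lemma \ref{heights}(b), this shows that $\mu$ satisfies \eqref{FKG}.

The functions $H_1$ and $H_3$ are increasing and take the values $\pm1$. They have mean zero, since $S$ and $\mu$ are invariant under $(h,h')\mapsto(-h,-h')$. The FKG inequality gives
\[
0\le\sum_S\mu\,H_1H_3=\mu(S_B)-\mu(S_C)=\delta .
\]
If instead $S_C$ is empty, normalize by $H_1=0$ and use the functions $H_0,H_2$. This proves \eqref{keyineq}.

\emph{Step 4: strictness.} Suppose that $S_A$ is empty, and that on $S$ the difference $H_1-H_3$ equals a difference of two heights whose coupling in Lemma \ref{heights}(b) is $J>0$. Step 3 applies equally to the weight $\mu\,e^{J(H_1-H_3)^2}$, in which this coupling has been removed. It gives $\mu(S_B)\ge e^{4J}\mu(S_C)$, and so
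\begin{equation}\label{gap}
\delta\ge(1-e^{-4J})\,\mu(S_B)>0 .
\end{equation}
The same bound holds if $S_C$ is empty and $H_0-H_2$ has this property. It remains to find one such pair $\pi,\pi'$ with $F_\pi F'_{\pi'}>0$.

First let $K$ be strict. Choose $(\sigma,\sigma')\in\Omega_A$. By \eqref{TLV} there are $\pi\sim\sigma$ and $\pi'\sim\sigma'$ with $F_\pi F'_{\pi'}>0$. For this pair $S_A$ is nonempty, so $S_C$ is empty. Moreover $H_0-H_2=h_{2N}-h_{2N+2}$, and these two indices are not neighbours. Thus \eqref{gap} applies. If $r=2$ and $K'$ is strict, the same argument works with $H_0-H_2=h'_{2N}-h'_{2N+2}$.

Finally let $r=4$, $N\ge2$, and let $K'$ be strict. There is a balanced $\sigma$ whose last four entries are $+1$. Choose $\pi\sim\sigma$ with $F_\pi>0$, and any $\pi'$ with $F'_{\pi'}>0$. Then $\pi$ joins $2N+k$ to an index $j_k\le2N$, and $j_4<j_3<j_2<j_1$ because $\pi$ is noncrossing. By Lemma \ref{heights}(a), $H_{k-1}=h_{j_k}=h'_{j_k}$ on $S$. Hence
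\[
H_0-H_2=h'_{j_1}-h'_{j_3},\qquad H_1-H_3=h'_{j_2}-h'_{j_4}.
\]
Neither $\{j_1,j_3\}$ nor $\{j_2,j_4\}$ is a pair of neighbours modulo $2N$. So \eqref{gap} applies, whichever of $S_A,S_C$ is empty.
\end{proof}

\subsection{Matrix integrals and the Hirota--Miwa inequality}\label{s22}

For $I\subset\{1,\dots,p+q\}$, let $\Pi(I)$ be the product of $|x_i-x_j|^\beta G(x_i,x_j)$ over the pairs $i<j$ in $I$. Merging two ordered sets of integration variables gives
\begin{equation}\label{merge}
Z_p[f]\,Z_q[g]=\int_{x_1<\dots<x_{p+q}}\ \sum_{|I|=p}\Pi(I)\Pi(I^c)\prod_{i\in I}f(x_i)\prod_{i\notin I}g(x_i)\ \prod_{i=1}^{p+q}w(x_i)\,dx_i .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Take any four admissible numbers $a_0<a_1<a_2<a_3$ and abbreviate $u_k=u_{a_k}$. For $\{i,j,k,l\}=\{0,1,2,3\}$, put
\[
T(ij|kl)=|a_i-a_j|^c\,|a_k-a_l|^c\,Z_N[u_i^cu_j^c]\,Z_N[u_k^cu_l^c].
\]
We prove
\begin{equation}\label{four}
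T(02|13)\ge T(01|23)+T(03|12),
\end{equation}
with the equality and strictness statements of the theorem.

Fix $x_1<\dots<x_{2N}$ in $X$. Let $V$ be the array built from the vectors
\[
(1,x_1),\dots,(1,x_{2N}),\ (a_3,1),\ (a_2,1),\ (a_1,1),\ (a_0,1),
\]
in this order. Its entries are the positive numbers $x_j-x_i$, $u_k(x_i)$ and $|a_k-a_l|$, so it is a Vandermonde array. Let $V'$ be its restriction to the first $2N$ indices, and set
\[
K_{ij}=V_{ij}^{\,c-1},\qquad K'_{ij}=(V'_{ij})^{\beta-c-1}G(x_i,x_j).
\]
These are Kalmanson arrays, because $1\le c\le\beta-1$ and \eqref{Gcond} holds. We use Proposition \ref{key} with $r=4$.

An element of $\Omega$ consists of an $N$-element set $I=\{s\le2N:\sigma_s=1\}$ and a choice of two parameters $a_i,a_j$ that carry the sign $+1$. Its weight is
\[
W=|a_i-a_j|^c|a_k-a_l|^c\,\Pi(I)\Pi(I^c)\prod_{s\in I}(u_iu_j)^c(x_s)\prod_{s\notin I}(u_ku_l)^c(x_s).
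\]
The classes $\Omega_B$, $\Omega_A$, $\Omega_C$ correspond to the partitions $02|13$, $01|23$, $03|12$, and each partition arises from two choices of signs. Multiply \eqref{keyineq} by $\prod w(x_i)$ and integrate over the ordered sector. By \eqref{merge}, the result is twice \eqref{four}.

If $\beta=2$ and $G=1$, then $c=1$ and $K=K'=1$, so equality holds. If $\beta>2$, then $c>1$ or $\beta-c-1>0$, so one of $K,K'$ is strict. If \eqref{Gcond} is strict, then $K'$ is strict. In these cases \eqref{keyineq} is strict for all $x$, and hence \eqref{four} is strict.

Now take $a_0=0$, so that $u_0=1$, and replace $w$ by $w\prod_{k=1}^3u_k^{-c(1+n_k/a_k)}$. Then $\tau_1=Z_N[u_2^cu_3^c]$ and $\tau_{23}=Z_N[u_0^cu_1^c]$, and similarly for the other shifts. Thus \eqref{four} becomes \eqref{ineq}.
\end{proof}

\begin{rem}
The array $V'$ need not be a restriction of $V$. If it is built from the vectors $(1,\varphi(x_i))$ with $\varphi$ strictly increasing, the same proof gives \eqref{ineq} with $c=1$ for the pair interaction $|x-y|^{\alpha}|\varphi(x)-\varphi(y)|^{\gamma}$, for all $\alpha,\gamma\ge1$. For $N\ge2$, equality holds exactly when $\alpha=\gamma=1$.
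\end{rem}

\subsection{The discrete KP hierarchy and its continuum limit}\label{s23}

In this subsection $c=1$. For the hierarchy, take admissible parameters $0<a_1<\dots<a_m$ and set
\[
\tau(n_1,\dots,n_m)=Z_N\Bigl[\,\prod_{k=1}^mu_{a_k}^{-n_k/a_k}\Bigr].
\]
Given any three directions, we can absorb the remaining factors into $w$. Theorem \ref{main} therefore applies to every three-term equation of the hierarchy. Divide the inequality for the directions $(1,k,k+1)$ by $a_1a_ka_{k+1}\tau_1\tau_k\tau_{k+1}$ and sum over $k$. For $\beta\ge2$, $N\ge2$ and $m\ge3$ this gives
\begin{equation}\label{chain}
\Bigl(\frac1{a_1}-\frac1{a_m}\Bigr)\frac{\tau_{1m}}{\tau_1\tau_m}\ \ge\ \sum_{k=1}^{m-1}\Bigl(\frac1{a_k}-\frac1{a_{k+1}}\Bigr)\frac{\tau_{k,k+1}}{\tau_k\tau_{k+1}},
\end{equation}
with strict inequality if $\beta>2$.

There is an equivalent statement for the characteristic polynomial $\chi(z)=\prod_i(z-x_i)$. Let $\E$ denote the average in the ensemble with partition function $Z_N[1]$. For $y,z>\sup X$ put
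\[
\rho(y,z)=\frac{\E[\chi(y)\chi(z)]}{\E\chi(y)\,\E\chi(z)} .
\]
After a translation we may assume $\sup X=0$. Then \eqref{four}, with $a_0=0$ and $a_k=1/z_k$, says that $(z-y)\rho(y,z)$ is superadditive as a function of the interval $[y,z]$. Refining a partition of this interval yields
\begin{equation}\label{CD}
\rho(y,z)\ \ge\ \frac1{z-y}\int_y^z\rho(t,t)\,dt\qquad(\beta\ge2,\ \sup X<y<z).
\end{equation}
For $\beta=2$ and $G=1$ this is an equality, and it is a form of the Christoffel--Darboux formula.

We next pass to the continuum limit. The computation is valid for all $\beta>0$, which will be useful in Section \ref{s32}. Put
\[
\D=T(02|13)-T(01|23)-T(03|12),\qquad\Delta(a)=\prod_{0\le i<j\le3}(a_j-a_i).
\]
Let $x$ and $y$ be independent samples of the ensemble, and let $P(a)=\prod_i(1-ax_i)$ and $Q(a)=\prod_i(1-ay_i)$. Laplace expansion along the first two columns gives
\begin{equation}\label{det}
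\D=-\tfrac12Z_N[1]^2\;\E\det\bigl[\,P(a_k),\ a_kP(a_k),\ Q(a_k),\ a_kQ(a_k)\,\bigr]_{k=0,\dots,3}.
\end{equation}
The determinant divided by $\Delta(a)$ is a polynomial. Its value at $a=0$ is the determinant of the Taylor coefficients of orders $0,\dots,3$ of $P,aP,Q,aQ$. Dividing these four functions by $P$ does not change that determinant. Write $p_k(x)=\sum_ix_i^k$ and $d_k=p_k(x)-p_k(y)$, so that
\[
Q/P=\exp\sum_{k\ge1}d_ka^k/k=\sum_{k\ge0}r_ka^k .
\]
The value at $a=0$ is then
\[
r_2^2-r_1r_3=\tfrac1{12}(d_1^4+3d_2^2-4d_1d_3).
\]
Let $\kappa_{ij\dots}$ be the joint cumulant of $p_i,p_j,\dots$. By independence, $\E d_1^4=2\kappa_{1111}+12\kappa_{11}^2$ and $\E d_id_j=2\kappa_{ij}$. For bounded $X$ we conclude that
\begin{equation}\label{limit}
\lim_{a\to0}\frac{\D}{\Delta(a)Z_N[1]^2}=-\frac{\mathrm{KP}}{12},\qquad
\mathrm{KP}=\kappa_{1111}+6\kappa_{11}^2+3\kappa_{22}-4\kappa_{13}.
\end{equation}
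The cumulants are the derivatives of $\log Z_N[\exp\sum t_kx^k]$ at $t=0$, and $\mathrm{KP}=0$ is the KP equation for this function.

\begin{cor}\label{KP}
Let $\beta\ge2$ and $N\ge2$, and suppose that the ensemble has moments of all orders. Then $\mathrm{KP}\le0$.
\end{cor}

\begin{proof}
For bounded $X$ this follows from \eqref{four} and \eqref{limit}. In general, restrict $w$ to $[-R,R]$ and let $R\to\infty$. The moments converge by dominated convergence.
\end{proof}

For classical weights, Adler and van Moerbeke \cite{AvM} use Virasoro constraints to rewrite the KP expression in terms of a gap probability. Their method now gives information for every $\beta\ge2$.

\begin{cor}\label{PIV}
Let $G=1$, $w(x)=e^{-x^2/2}$ on $\mathbb R$, $\beta\ge2$ and $N\ge2$. Then $f(s)=\log\Pr(\max_ix_i\le s)$ satisfies
\begin{equation}\label{P4}
f''''+6(f'')^2+\bigl(12N-8-4\beta(N-1)-s^2\bigr)f''+sf'\ \le\ 3(\beta-2)N(N-1).
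\end{equation}
\end{cor}

\begin{proof}
Take $X=(-\infty,s)$, and put $M=N+\beta N(N-1)/2$ and $\Phi(t_1,t_2)=\log Z_N[e^{t_1x+t_2x^2}]$. Translating and rescaling the variables shows that, up to constants,
\[
\Phi(t_1,0)=\tfrac12Nt_1^2+f(s-t_1),\qquad\Phi(0,t_2)=-\tfrac12M\log(1-2t_2)+f\bigl(s\sqrt{1-2t_2}\bigr).
\]
Hence
\[
\kappa_{11}=N+f'',\quad\kappa_{1111}=f'''',\quad\E p_2=M-sf',\quad\kappa_{22}=2M+s^2f''-sf'.
\]
Integrate $\sum_i\partial_{x_i}(x_i^2\cdot\text{density})$ over $X^N$, in the ensemble with parameters $(t_1,0)$. This gives
\[
\E p_3=(2M/N)\,\E p_1+t_1\E p_2-s^2\partial_s\Phi .
\]
Differentiating at $t_1=0$, we find $\kappa_{13}=3M+(2M/N+s^2)f''-sf'$. Therefore
\begin{equation}\label{gauss}
\mathrm{KP}=f''''+6(f'')^2+(12N-8M/N-s^2)f''+sf'+6(N^2-M),
\end{equation}
and \eqref{P4} follows from Corollary \ref{KP}.
\end{proof}

At $\beta=2$, \eqref{P4} is an equality. It is the known equation for the Gaussian unitary ensemble that integrates to Painlev\'e IV \cite{TW,AvM}.

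\section{Inequalities that couple different matrix sizes}\label{s3}

Throughout this section $G=1$.

\subsection{The discrete Toda equation}

For $\beta=2$, the integrals of sizes $N-1$, $N$ and $N+1$ are Hankel determinants, linked by the discrete Toda equation. The case $r=2$ of Proposition \ref{key} extends this relation to all $\beta\ge2$.

\begin{thm}\label{toda}
Let $c,c'\ge1$ with $c+c'=\beta$, let $N\ge1$, and let $a>b$ and $a'>b'$ be admissible. Then
\begin{multline}\label{todaineq}
Z_N[u_a^cu_{a'}^{c'}]\,Z_N[u_b^cu_{b'}^{c'}]-Z_N[u_a^cu_{b'}^{c'}]\,Z_N[u_b^cu_{a'}^{c'}]\\
\ge(a-b)^c(a'-b')^{c'}\,Z_{N+1}[1]\,Z_{N-1}[(u_au_b)^c(u_{a'}u_{b'})^{c'}],
\end{multline}
with equality if and only if $\beta=2$.
\end{thm}

\begin{proof}
Fix $x_1<\dots<x_{2N}$. Build $V$ from the vectors $(1,x_i)$ followed by $(a,1),(b,1)$, and $V'$ from the vectors $(1,x_i)$ followed by $(a',1),(b',1)$. Take the entrywise powers $K=V^{c-1}$ and $K'=(V')^{c'-1}$, and use Proposition \ref{key} with $r=2$.

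In $\Omega_B$, the parameters $a,a'$ carry one sign and $b,b'$ carry the other. In $\Omega_C$, the parameters $a,b'$ carry one sign and $b,a'$ carry the other. In both classes the points $x_i$ split into two sets of size $N$. In $\Omega_A$ all four parameters carry the same sign, which they share with $N-1$ of the points.

Each description allows two overall signs. By \eqref{merge}, integrating \eqref{keyineq} against $\prod w(x_i)$ gives twice \eqref{todaineq}. If $\beta=2$, then $K=K'=1$. If $\beta>2$, then one of $K,K'$ is strict.
\end{proof}

As an example, translate so that $z>0$ and take $c=c'=\beta/2$, $a=a'=1/z$ and $b=b'=0$. For $z>\sup X$ we obtain
\[
\operatorname{Var}\bigl(\chi(z)^{\beta/2}\bigr)\ \ge\ \frac{Z_{N+1}[1]\;Z_{N-1}[(z-x)^\beta]}{Z_N[1]^2}.
\]

\subsection{The Pfaffianized equation and the range $\beta<2$}\label{s32}

For $(\beta,c)=(1,1)$ with $N$ even, and for $(\beta,c)=(4,2)$, the first equation of the Pfaffianized system is satisfied \cite{LL}. It expresses the left side of \eqref{HM} as a negative multiple of a product of two integrals, one larger and one smaller in size than $N$.

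For $(\beta,c)=(4,2)$, this means that \eqref{ineq} is reversed when the exponents on its coefficients are lowered from $2$ to $1$. Together with Theorem \ref{main}, it bounds $\tau_2\tau_{13}$ from both sides. For $(\beta,c)=(1,1)$, it means that $\D<0$, which is opposite to the sign for $\beta>2$. The next result shows that the sign does change at $\beta=2$.

\begin{prop}\label{sharp}
Let $c=1$ and $N\ge2$.
\begin{enumerate}
\item[\textup{(i)}] If $N=2$, then $\D$ has the sign of $\beta-2$ for every weight and every $\beta>0$.
\item[\textup{(ii)}] If $X$ is bounded and $w$ is integrable, then for fixed lattice parameters there is $\beta_0<2$ such that $\D<0$ for $\beta_0<\beta<2$.
\item[\textup{(iii)}] For each $0<\beta<2$ there are a weight and lattice parameters for which \eqref{ineq} fails.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $N=2$ the determinant in \eqref{det} is $\Delta(a)$ times a Sylvester determinant, so it equals $\Delta(a)\prod_{i,j}(x_i-y_j)$. Merge the two samples into $x_1<\dots<x_4$ and put
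\[
A=(x_2-x_1)(x_4-x_3),\qquad B=(x_3-x_1)(x_4-x_2),\qquad C=(x_4-x_1)(x_3-x_2).
\]
For the splittings $12|34$, $13|24$ and $14|23$, the product of cross differences is $BC$, $-AC$ and $AB$, respectively. Hence
\[
\D=\Delta(a)\int_{x_1<\dots<x_4}ABC\,\bigl(B^{\beta-1}-A^{\beta-1}-C^{\beta-1}\bigr)\prod_{i=1}^4w(x_i)\,dx_i .
\]
Since $B=A+C$, the bracket has the sign of $\beta-2$.

(ii) Let $\psi(\beta,x)$ be the left side of \eqref{expand} for the arrays of Section \ref{s22}. It is smooth in $\beta$ and vanishes at $\beta=2$. The last case of Step 4 supplies a pair $\pi,\pi'$ that does not depend on $\beta$, and its coupling is $J=(\beta-2)J_0$ with $J_0>0$. As $\beta\downarrow2$, the weight $\mu(S_B)$ tends to the number of elements of $S_B$. So \eqref{expand} and \eqref{gap} give $\partial_\beta\psi(2,x)>0$ for all $x$. The derivative $\partial_\beta\psi$ is bounded for $\beta$ near $2$ and $x\in X^{2N}$, so we may differentiate under the integral. Thus $\D$ vanishes at $\beta=2$ and has a positive derivative there.

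(iii) The computation leading to \eqref{gauss} holds for all $\beta>0$. On the whole line it applies with $f=0$ and gives $\mathrm{KP}=3(2-\beta)N(N-1)>0$. This remains positive when the Gaussian weight is restricted to a large bounded interval. By \eqref{limit}, $\D<0$ for $a_0=0$ and sufficiently small $a_1,a_2,a_3$. These are the terms of \eqref{ineq} at the lattice point $n_k=-a_k$.
\end{proof}

\section{Conclusion}\label{s4}

We have placed the matrix integral solutions of the Hirota--Miwa equation at the boundary of a family of inequalities. For $\beta\ge2$ and an arbitrary weight, every three-term bilinear form of the discrete KP hierarchy has a fixed sign on the integrals, and for $N\ge2$ it vanishes only at $\beta=2$. The discrete Toda equation behaves in the same way, and the continuum limit yields differential inequalities of KP and Painlev\'e type. All of these follow from Proposition \ref{key}, which holds before any integration is performed.

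Two questions are not settled here. We make no claim about the sign of the bilinear equations of the hierarchy that have more than three terms. Also, Proposition \ref{sharp} and the case $\beta=1$ suggest that $\D<0$ for all $0<\beta<2$, all $N\ge2$ and all weights. We have not proved this. In that range the couplings of Lemma \ref{heights} become negative, and the FKG inequality no longer applies.

\end{document}
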